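\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}[1]{\mathcal{#1}}

\title{A short proof of the blow-up theorem\\ for ultra maximal $K_r$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex $K_r$-free graph in which any two non-adjacent vertices have at least $\eps n^{r-2}$ copies of $K_{r-2}$ in their common neighborhood. Liu, Shangguan, Skokan and Xu proved that $G$ is a blow-up of a graph on $2^{O((1/\eps+r)\log(1/\eps))}$ vertices. We give a self-contained one-page proof, which lowers the bound to $2^{1/((r-2)!\,\eps)}+r-1$. For each fixed $r$, this is optimal up to the constant in the exponent. The proof identifies neighborhoods with independent sets in an auxiliary graph that dominate every other vertex many times, and counts these by Nagy's version of the Moon--Moser induction. We also derive the $(p,q)$-theorem of the same authors, with an explicit bound, from a coloring argument of Wagon.
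\end{abstract}

\section{Introduction}

\subsection{Overview}
How dense must a $K_r$-free graph be before its structure becomes simple? Erd\H{o}s and Simonovits~\cite{ES} asked which minimum degree forces bounded chromatic number. For $n$-vertex graphs the threshold is $\frac{2r-5}{2r-3}n$, by work of Thomassen~\cite{Tho} for $r=3$, and of Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Nik} in general. Above this threshold the graph even has a homomorphism to a $K_r$-free graph of bounded order. This was shown by {\L}uczak~\cite{Luc} for $r=3$ and by Goddard and Lyle~\cite{GL} for all $r$, and Oberkampf and Schacht~\cite{OS} later found a probabilistic proof.

Liu, Shangguan, Skokan and Xu~\cite{LSSX} traced these results to a condition on non-adjacent pairs. They call an $n$-vertex $K_r$-free graph \emph{$\eps$-ultra maximal $K_r$-free} if the common neighborhood of any two distinct non-adjacent vertices contains at least $\eps n^{r-2}$ copies of $K_{r-2}$. A \emph{blow-up} of a graph $F$ is obtained by replacing its vertices with non-empty independent sets and its edges with complete bipartite graphs. Their main theorem is the following.

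\begin{theorem}[{\cite[Theorem 1.6]{LSSX}}]\label{thm:old}
For $r\ge3$ and $\eps>0$, every $\eps$-ultra maximal $K_r$-free graph is a blow-up of a maximal $K_r$-free graph with at most $2^{O((\frac1\eps+r)\log\frac1\eps)}$ vertices.
\end{theorem}

The proof in~\cite{LSSX} excludes large half graphs, deduces a bound on the VC-dimension, applies Haussler's packing lemma~\cite{Hau}, and then shows that the resulting approximate partition is exact. The recent survey of Huang and Liu~\cite{HL} presents the triangle case by the packing method too. A second proof, related to the regularity lemma, is mentioned in~\cite[Section~5.3]{LSSX}.

The triangle case had appeared earlier, in the language of weighted twin-free graphs, in work of Razborov~\cite[Theorem~4.1]{Raz}. His proof is elementary and gives the bound $(2/\eps)^{1+1/\eps}+2/\eps$. It sets aside a collection of light vertices and shrinks it repeatedly, losing a factor $2/\eps$ in each of at most $1/\eps$ rounds.

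\subsection{Blow-up phenomenon}
We give a shorter proof of Theorem~\ref{thm:old}, which treats all $r$ at once and removes the logarithm.

\begin{theorem}\label{thm:main}
For $r\ge3$ and $\eps>0$, every $\eps$-ultra maximal $K_r$-free graph is a blow-up of a maximal $K_r$-free graph $F$ with
\[
|V(F)|\le 2^{\frac{1}{(r-2)!\,\eps}}+r-1 .
\]
\end{theorem}

This bound is at most $2^{1/\eps+r}$, so Theorem~\ref{thm:old} follows.\footnote{The bound in Theorem~\ref{thm:old} is to be read for $\eps\le1/2$. For larger $\eps$, only complete graphs satisfy the hypothesis. For $r\ge4$ this is because $\binom{n}{r-2}\le n^{r-2}/2$. For $r=3$, a non-adjacent pair would have two common neighbors, again non-adjacent, and the two pairs would have disjoint common neighborhoods of size more than $n/2$.} There are examples in which $F$ needs $2^{\Omega_r(1/\eps)}$ vertices; see~\cite[Section~4]{Raz} for $r=3$ and~\cite[Theorem~1.7]{LSSX} for all $r$. Hence, for fixed $r$ and $\eps\to0$, the optimal bound is $2^{\Theta_r(1/\eps)}$.

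The idea is easiest to see for $r=3$. Unless $v$ is adjacent to all other vertices, $N(v)$ is an independent set in which every outside vertex has at least $\eps n$ neighbors. An $n$-vertex graph has at most $2^{1/\eps}$ such sets, so there are few distinct neighborhoods, and this is what it means to be a blow-up of a small graph. For larger $r$ we say the same thing about a graph whose vertices are the $(r-2)$-cliques of $G$.

The counting step is due to Nagy~\cite{Nag}, and we include its short proof. To our knowledge, the reduction of Theorem~\ref{thm:old} to this counting problem is new.

\subsection{The $(p,q)$-theorem}
The other main result of~\cite{LSSX} is an analogue of the $(p,q)$-theorem of Alon and Kleitman~\cite{AK}. For $A\subseteq V(G)$, let $C_A$ be the set of maximal independent sets of $G$ that contain $A$, and put $\C C(G)=\{C_A:A\subseteq V(G)\}$. A family $\C G$ of non-empty sets has the \emph{$(r,2)$-property} if among any $r$ of its members some two intersect. Its \emph{transversal number} $\tau(\C G)$ is the least size of a set that meets every member.

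\begin{theorem}\label{thm:pq}
Let $r\ge3$, and let $G$ be a graph with no induced matching of $t+1$ edges. If a family $\C G\subseteq\C C(G)$ of non-empty sets has the $(r,2)$-property, then $\tau(\C G)\le\binom r2^{t}$. In particular, $\tau(\C G)=O_{r,\eps}(1)$ when $G$ is $\eps$-ultra maximal $K_r$-free.
\end{theorem}

In~\cite[Theorem~1.4]{LSSX}, the bound $O_{r,t}(1)$ is obtained from weak $\eps$-nets, Radon numbers and the fractional Helly theorem. The hypothesis there is stronger: it excludes all edges $u_1v_1,\dots,u_{t+1}v_{t+1}$ with $u_iv_j\notin E(G)$ for $i\ne j$. We need only Wagon's coloring argument~\cite{Wag}, which we also include. The relation between these set systems and the coloring of graphs without large induced matchings is discussed in Holmsen's survey~\cite{Hol}.

\subsection{Applications}
Theorem~\ref{thm:main} bounds the chromatic number of $G$, and so implies~\cite[Theorem~1.1]{LSSX}. Its proof gives a polynomial bound.

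\begin{cor}\label{cor:chi}
Every $\eps$-ultra maximal $K_r$-free graph $G$ has $\chi(G)\le\lceil\eps^{-2}\rceil+r-1$.
\end{cor}

As in~\cite{LSSX}, one also recovers the minimum degree results above, since every $K_r$-free graph extends to a maximal one on the same vertex set.

\begin{cor}\label{cor:deg}
Let $r\ge3$ and $\eps>0$. Every $n$-vertex maximal $K_r$-free graph with minimum degree at least $(\frac{2r-5}{2r-3}+\eps)n$ is a blow-up of a $K_r$-free graph with at most $2^{r^{r-4}/\eps}+r-1$ vertices.
\end{cor}

The interest of Corollary~\ref{cor:deg} lies in its short proof. For $r=3$, the structure theorem of Brandt and Thomass\'e~\cite{BT} gives a far better bound.

\medskip
\noindent\textbf{Notation.} Graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$, so that $v\notin N(v)$, and put $N[v]=N(v)\cup\{v\}$. An \emph{$s$-clique} is a set of $s$ pairwise adjacent vertices. A vertex is \emph{universal} if it is adjacent to all other vertices.

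\medskip
\noindent\textbf{Structure of this paper.} Sections~\ref{sec:count} and~\ref{sec:proof} contain the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:cors} derives the corollaries. Theorem~\ref{thm:pq} is proved in Section~\ref{sec:pq}. Section~\ref{sec:end} discusses the constant in the exponent.

\section{Sharp blow-up phenomenon}

\subsection{Counting dominating independent sets}\label{sec:count}
For a real number $k>0$, a set $I$ of vertices is \emph{$k$-dominating} if every vertex outside $I$ has at least $k$ neighbors in $I$. The $1$-dominating independent sets are the maximal independent sets, which were counted by Moon and Moser~\cite{MM}; see Wood~\cite{Woo} for a proof by induction on a vertex of minimum degree. The following lemma and its proof are from Nagy~\cite[Section~5]{Nag}, stated here in a form that is uniform in $k$.

\begin{lemma}\label{lem:count}
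For every $k>0$, a graph $\Gamma$ on $m$ vertices has at most $2^{m/k}$ independent sets that are $k$-dominating.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $\C I$ be the family of $k$-dominating independent sets, let $x$ be a vertex of minimum degree $d$, and put $M=2^{(m-d-1)/k}$.

If $y\in I\in\C I$, then $I\setminus\{y\}$ is a $k$-dominating independent set of $\Gamma-N[y]$, since no vertex of that graph is adjacent to $y$. That graph has at most $m-d-1$ vertices. So by induction, each vertex $y$ lies in at most $M$ members of $\C I$.

Every member of $\C I$ contains either $x$ or at least $k$ of the $d$ neighbors of $x$. If $d<k$, this gives $|\C I|\le M\le 2^{m/k}$. If $d\ge k$, it gives
\[
|\C I|\le M+\frac{dM}{k}\le 2^{d/k}M\le 2^{m/k},
\]
because $1+z\le2^z$ for $z\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
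Let $G$ be an $n$-vertex $\eps$-ultra maximal $K_r$-free graph and put $k=\eps n^{r-2}$. Let $\C K$ be the set of $(r-2)$-cliques of $G$, and let $\C K_v$ be the set of those contained in $N(v)$. For every non-universal vertex $v$ and every vertex $u$,
\begin{equation}\label{eq:key}
\C K_u\cap\C K_v=\varnothing\quad\text{if }u\in N(v),
\qquad\qquad
|\C K_u\cap\C K_v|\ge k\quad\text{if }u\notin N(v).
\end{equation}
The first part holds because $G$ is $K_r$-free. The second is the hypothesis when $u\ne v$, and the case $u=v$ follows because $v$ has a non-neighbor other than itself. By~\eqref{eq:key}, the set $\C K_v$ determines $N(v)$.

Define a graph $\Gamma$ on $\C K$ by joining $K$ and $L$ whenever $K\cup L$ contains an $(r-1)$-clique of $G$. (For $r=3$, this is $G$ itself.)

\begin{claim}\label{cl:dom}
If $v$ is not universal, then $\C K_v$ is a $k$-dominating independent set of $\Gamma$.
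\end{claim}

\begin{poc}
The set $\C K_v$ is independent because $N(v)$ contains no $(r-1)$-clique. Given $K\in\C K\setminus\C K_v$, pick $u\in K\setminus N(v)$. By~\eqref{eq:key} there are at least $k$ cliques $L\in\C K_u\cap\C K_v$. Each is adjacent to $K$ in $\Gamma$, since $L\cup\{u\}$ is an $(r-1)$-clique.
\end{poc}

As $|\C K|\le n^{r-2}/(r-2)!$, Lemma~\ref{lem:count} shows that the non-universal vertices give at most $2^{|\C K|/k}\le 2^{1/((r-2)!\,\eps)}$ distinct sets $\C K_v$, and hence at most this many distinct neighborhoods. The universal vertices form a clique, so there are at most $r-1$ of them.

Partition $V(G)$ into classes of vertices with equal neighborhoods, and let $F$ be the subgraph induced by one representative of each class. Then $F$ is $K_r$-free and has the required order. Each class is independent, and two classes are joined completely or not at all, so $G$ is a blow-up of $F$. Finally, two non-adjacent vertices of $F$ have an $(r-2)$-clique in their common neighborhood in $G$. Replacing its vertices by their representatives gives such a clique in $F$. Hence $F$ is maximal $K_r$-free. \qed

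\subsection{Proofs of the corollaries}\label{sec:cors}

\begin{proof}[Proof of Corollary~\ref{cor:chi}]
We keep the notation of Section~\ref{sec:proof}, and may assume that $G$ is not complete. The non-universal vertices give at most $2^{1/\eps}$ distinct sets $\C K_v$, each of size at least $k\ge\eps|\C K|$. Choose $s=\lceil\eps^{-2}\rceil$ members of $\C K$ uniformly and independently at random. The probability that some such $\C K_v$ contains none of them is at most $2^{1/\eps}e^{-\eps s}<1$. So for some choice, every non-universal vertex $v$ can be colored with a chosen clique lying in $\C K_v$. This coloring is proper by~\eqref{eq:key}. The universal vertices need at most $r-1$ further colors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deg}]
Let $u,v$ be distinct and non-adjacent, and put $W=N(u)\cap N(v)$. We first bound $|W|$, as in~\cite[Proposition~2.1]{OS}. By maximality, $W$ contains an $(r-2)$-clique $K$. No vertex is adjacent to all of $K\cup\{u\}$ or to all of $K\cup\{v\}$. Thus a vertex of $W$ has at most $r-1$ neighbors in $K\cup\{u,v\}$, and any other vertex has at most $r-2$. Summing the degrees of these $r$ vertices gives
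\[
|W|\ge r\Big(\frac{2r-5}{2r-3}+\eps\Big)n-(r-2)n=\Big(\frac{2(r-3)}{2r-3}+r\eps\Big)n .
\]
Now build an $(r-2)$-clique in $W$ one vertex at a time. Each chosen vertex rules out at most $\frac{2n}{2r-3}$ candidates, itself included. So there are at least $\frac{2n}{2r-3}\ge\frac nr$ choices at each of the first $r-3$ steps, and at least $r\eps n$ at the last. Hence $W$ contains at least $r^{4-r}\eps n^{r-2}/(r-2)!$ copies of $K_{r-2}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{An $(r,2)$-theorem by coloring}\label{sec:pq}

\subsection{Graphs without large induced matchings}
The next lemma is due to Wagon~\cite{Wag}, up to the form of the bound.

\begin{lemma}\label{lem:wagon}
If $H$ is $K_r$-free and has no induced matching of $t+1$ edges, then $\chi(H)\le\binom r2^t$.
\end{lemma}

\begin{proof}
We use induction on $t$. If $t=0$, then $H$ has no edges. Otherwise let $Q$ be a largest clique. For $\varnothing\ne P\subseteq Q$ with $|P|\le2$, define a set $V_P$ as follows.
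\begin{itemize}
\item $V_{\{x\}}$ consists of the vertices $w$ with $Q\setminus N(w)=\{x\}$. It is independent, since an edge inside it would form a larger clique with $Q\setminus\{x\}$.
\item $V_{\{x,y\}}$ consists of the vertices adjacent to neither $x$ nor $y$. It contains no induced matching of $t$ edges, since $xy$ could be added to one. By induction it is $\binom r2^{t-1}$-colorable.
\end{itemize}
No vertex is adjacent to all of $Q$, so these sets cover $V(H)$. There are $\binom{|Q|+1}{2}\le\binom r2$ of them, and the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pq}}
Write each member of $\C G$ as $C_A$ for one fixed set $A$, which is independent because $C_A\neq\varnothing$. Let $H$ be the graph on $\C G$ in which disjoint members are adjacent. By the $(r,2)$-property, $H$ is $K_r$-free. Since $C_A\cap C_B=C_{A\cup B}$, the members $C_A$ and $C_B$ are adjacent exactly when $G$ has an edge between $A$ and $B$.

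Suppose that the edges $C_{A_i}C_{B_i}$, $1\le i\le t+1$, form an induced matching in $H$. Choose edges $a_ib_i$ of $G$ with $a_i\in A_i$ and $b_i\in B_i$. For $i\ne j$ there is no edge from $\{a_i,b_i\}$ to $\{a_j,b_j\}$, which also forces these two pairs to be disjoint. So the edges $a_ib_i$ form an induced matching in $G$, a contradiction.

By Lemma~\ref{lem:wagon}, $H$ has a proper coloring with at most $\binom r2^t$ colors. For each color, the union of the sets $A$ such that $C_A$ has that color is independent in $G$. A maximal independent set containing this union belongs to every $C_A$ of that color. Hence $\tau(\C G)\le\binom r2^t$.

For the last assertion, note that the vertices of an induced matching have distinct neighborhoods. If $G$ is $\eps$-ultra maximal $K_r$-free, we may therefore take $t=\lfloor|V(F)|/2\rfloor$, with $F$ as in Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:end}
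For triangles, the exponent in Theorem~\ref{thm:main} is asymptotically within a factor $2$ of the truth. To see this, we change the part sizes in the example of~\cite{Raz,LSSX}. For $d\ge2$, take the vertex set $\{0,1\}^d$ together with disjoint sets $A_i^0,A_i^1$, $1\le i\le d$, each of size $2^{d-2}$. Join $A_i^0$ completely to $A_i^1$. Join each $x\in\{0,1\}^d$ to its antipode and to all of $A_1^{x_1}\cup\dots\cup A_d^{x_d}$.

This graph is triangle-free and has $(2d+4)2^{d-2}$ vertices. The common neighborhood of a non-adjacent pair contains either some $A_i^j$ or a quarter of the cube, so the graph is $\eps$-ultra maximal $K_3$-free with $\eps=1/(2d+4)$. It has more than $2^d=2^{1/(2\eps)-2}$ distinct neighborhoods, while Theorem~\ref{thm:main} allows $2^{1/\eps}+2$.

Lemma~\ref{lem:count} does not use the fact that $\Gamma=G$ is triangle-free. Hujter and Tuza~\cite{HT} showed that a triangle-free graph on $m\ge4$ vertices has at most $2^{m/2}$ maximal independent sets. Does it have at most $2^{(1/2+o(1))m/k}$ independent sets that are $k$-dominating, as $m/k\to\infty$? If so, the example above has the optimal exponent.

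\end{document}
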